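\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[equation]{Remark}
\newtheorem{Exa}[equation]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\rd}{\mathrm{rd}}

\begin{document}

\title[Universal quadratic forms in class field towers]
{Norm descent and ranks of universal quadratic forms in class field towers}
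\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(K)$ be the least rank of a classical universal quadratic lattice over a totally real number field $K$. We prove that $m(K)$ is unbounded in every infinite tower of totally real quadratic extensions with bounded root discriminant, and so in every infinite totally real $2$-class field tower. It exceeds a fixed power of the degree on a set of layers of positive density, and it tends to infinity if some prime splits completely in the tower. For a field of degree $d$, discriminant $\Delta$ and root discriminant $\delta$ with units of all signatures, we prove that $m(K)\gg (d/\log\log\Delta)^{2/(5\sqrt{\delta})}$. The method is a descent on norms, in which congruences prevent the elements produced from coinciding. Except in the case of a split prime, we use the recently established zero-free half-plane for Dedekind zeta functions.
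\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
The study of universal quadratic forms goes back to Lagrange's four square theorem, and over number fields to Maass and Siegel. A positive definite quadratic lattice over the ring of integers $\cO_K$ of a totally real field $K$ is \textit{universal} if it represents every totally positive element of $\cO_K$. It is \textit{classical} if its bilinear form takes values in $\cO_K$. We write $m(K)$ for the least rank of a classical universal lattice over $K$.

W. K. Chan, M.-H. Kim and S. Raghavan \cite{CKR} found the real quadratic fields with a classical universal ternary form. Kitaoka conjectured that only finitely many totally real fields have such a form, and V. Kala, S. D. Kominers, M. Oller and P. Yatsyna \cite{KKOY} have recently proved this. The same finiteness fails in higher rank, since B. M. Kim \cite{Kim} found infinitely many real quadratic fields with a universal form of rank $8$. The question that remains in higher rank is whether a bound on $m(K)$ forces a bound on the degree of $K$.

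Large lower bounds for $m(K)$ are known in many families. V. Blomer and Kala \cite{BK} and Kala, Yatsyna and B. \.Zmija \cite{KYZ} treated real quadratic fields. Kala and M. Tinkov\'a \cite{KT} and Oller \cite{Ol} treated cubic fields, and Yatsyna \cite{Ya} gave families in every degree. In these results the degree is fixed and the discriminant grows. At the opposite extreme lie the class field towers of E. S. Golod and I. R. Shafarevich \cite{GS}, where the degree grows and the root discriminant is constant. There one has the elementary inequality $m(K)\geq h_K^+/h_K$, where $h_K^+$ and $h_K$ are the narrow and the ordinary class number. When this ratio stays bounded, we know of no earlier result which excludes universal forms of bounded rank along such a tower.

This paper settles the problem for towers of quadratic extensions. Let $K_0\subset K_1\subset\cdots$ be any infinite tower of totally real fields with $[K_{j+1}:K_j]=2$ and root discriminants at most $\delta$. Then $m(K_j)$ is unbounded. More precisely, we prove the following (Theorems \ref{thm:tower} and \ref{thm:split}).
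\begin{enumerate}
\item[(1)] We have $m(K_j)>[K_j:\Q]^{\varepsilon}$ for all $j$ outside a set of upper density at most $3\varepsilon\sqrt{\delta}$.
\item[(2)] For each $r$, only $O(\log^* J)$ indices $j\leq J$ satisfy $m(K_j)\leq r$. Here $\log^*J$ is the number of times the logarithm must be applied to $J$ to reach a number at most $1$.
\item[(3)] If some prime of $K_0$ splits completely in the tower, then $m(K_j)\to\infty$.
\end{enumerate}
We also obtain a bound for individual fields (Theorem \ref{thm:field}). If $K$ has degree $d\geq 6$, discriminant $\Delta_K$ and root discriminant $\delta$, and if $h_K^+=h_K$, then
\[
m(K)\geq \frac13\Big(\frac{c\,d}{\log\log\Delta_K}\Big)^{2/(5\sqrt{\delta})}
\]
with an absolute constant $c>0$. Thus, among fields with $h_K^+=h_K$ and bounded root discriminant, the finiteness in Kitaoka's conjecture holds in every rank.

The starting point is the Cauchy--Schwarz inequality, which underlies the lower bounds of \cite{BK}. If $v$ and $w$ are not proportional, then $B(v,w)$ has smaller norm than one of $Q(v)$ and $Q(w)$. If a unit makes $B(v,w)$ totally positive, we can represent it and repeat. (Units of all signatures are combined with minimality of the norm in \cite[Section 3]{KKOY}, to produce indecomposable elements.) The difficulty is that all the numbers $B(v,w)$ might be units, and then the process stops after one step. We therefore carry along the stronger assertion that \emph{every} squarefree ideal $\fm$ of small norm contains a nonzero element of small norm. This assertion is inherited, because $Q(v)\in\fm$ and $v\equiv w \bmod \fm$ imply $B(v,w)\in\fm$.

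The plan of the paper is as follows. Section 2 fixes notations and deals with signatures. We carry out the descent with arbitrary primes in Section 3, and with completely split primes in Section 4. The final bounds are derived in Section 5, and Section 6 applies them to two explicit towers. A count of prime ideals is proved in the Appendix.

\subsection{Scope of the results}
Statements (1) and (2) and the bound for individual fields need a supply of small prime ideals. We obtain it from a zero-free half-plane for Dedekind zeta functions, which we quote from the 2026 preprints \cite{CT} and \cite{Liu} as Theorem \ref{thm:zero}. Statement (3) does not depend on this input.

We do not prove that $m(K)\to\infty$ along every sequence of fields of growing degree, and we do not treat non-classical lattices. Remark \ref{rmk:limits} explains where the argument stops.

\section{Notations and signatures of units}

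\subsection{Notations}
All fields in this section are totally real number fields. We write $U_K$ for the unit group of $\cO_K$, $U_K^+$ for its subgroup of totally positive units, and $\rd(K)=\Delta_K^{1/[K:\Q]}$ for the root discriminant. The root discriminant does not decrease in extensions. The absolute norm of an ideal $\fa$ is $\N\fa$.

For $\alpha\in K$, put
\[
\|\alpha\|=|\N_{K/\Q}(\alpha)|^{1/[K:\Q]}.
\]
This number does not depend on the field $K$ containing $\alpha$. It is multiplicative, equals $1$ on units, and is at least $1$ on nonzero integers. Since the geometric mean is superadditive, we have
\begin{equation}\label{eq:super}
\|\alpha+\beta\|\geq\|\alpha\|+\|\beta\| \quad\text{for totally positive }\alpha,\beta.
\end{equation}

A \textit{lattice} over $K$ is a finitely generated torsion-free $\cO_K$-module $L$ with a symmetric bilinear form $B:L\times L\to\cO_K$. We put $Q(v)=B(v,v)$. Thus all our lattices are classical, and they need not be free. A lattice is \textit{definite} if at each real place it is either positive definite or negative definite.

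Let $d=[K:\Q]\geq6$. Then $d!\leq (d/2)^d$, so Minkowski's theorem shows that every nonzero ideal $\fa\subset\cO_K$ contains an element $\alpha\neq0$ with
\begin{equation}\label{eq:mink}
\|\alpha\|\leq \tfrac12\sqrt{\rd(K)}\,(\N\fa)^{1/d}.
\end{equation}
In particular $\rd(K)\geq4$, and so $d\leq\log\Delta_K$.

\begin{Lem}\label{lem:gram}
Let $L$ be a definite lattice of rank at most $r$. Among any $r+1$ nonzero, pairwise non-proportional vectors of $L$ there are two, say $v$ and $w$, such that the integers
\[
b=B(v,w)\quad\text{and}\quad g=Q(v)Q(w)-b^2
\]
are both nonzero and satisfy
\[
\|b\|^2+\|g\|\leq\|Q(v)\|\,\|Q(w)\|.
\]
\end{Lem}

\begin{proof}
Pairwise orthogonal nonzero vectors in a definite space are linearly independent. Hence $b\neq0$ for some pair. The Gram determinant $g$ of this pair is totally positive, because $v$ and $w$ are independent and $L$ is definite. Now apply \eqref{eq:super} to $b^2+g=Q(v)Q(w)$.
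\end{proof}

\subsection{Signatures}
The \textit{signature} of $\alpha\in K^\times$ is the vector of its signs at the real places of $K$. Let $C(K)$ be the group of all signatures modulo the signatures of units, and put $t(K)=\#C(K)$. Both the group of signatures and $U_K/U_K^2$ have order $2^{[K:\Q]}$. Therefore
\[
t(K)=[U_K^+:U_K^2]=h_K^+/h_K,
\]
and this number is a power of $2$.

Parts a) and b) of the next lemma are known; see \cite[Proposition 4.2]{DKM} and \cite[Theorem 2.1]{EMP}.

\begin{Lem}\label{lem:sign}
Let $K\subset K'$.
\begin{enumerate}
\item[a)] We have $t(K)\leq m(K)$.
\item[b)] We have $t(K)\leq t(K')$.
\item[c)] If $t(K)=t(K')$ and $[K':K]$ is even, then every $\alpha\in K^\times$ is the product of a unit of $K'$ and a totally positive element of $K'$.
\end{enumerate}
\end{Lem}

\begin{proof}
a) Suppose that $t(K)>m(K)$. In a universal lattice of rank $m(K)$, choose vectors representing $m(K)+1$ totally positive units which are distinct modulo squares. These vectors are pairwise non-proportional, and Lemma \ref{lem:gram} gives $2\leq1$.

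b) Map a signature of $K'$ to a signature of $K$ by multiplying the signs above each real place of $K$. This map is surjective, and it sends the signature of $\beta$ to that of $\N_{K'/K}(\beta)$. So it induces a surjection $C(K')\to C(K)$.

c) If $t(K)=t(K')$, this surjection is injective. It sends the class of $\alpha\in K^\times$ to the class of $\alpha^{[K':K]}$, which is trivial when $[K':K]$ is even.
\end{proof}

\subsection{Coverings}
The elements produced by the descent have arbitrary signs. The following notion describes what is needed in order to represent them again.

\begin{Def}\label{def:cover}
Let $K\subset K'$ and let $r\geq1$ be an integer. We say that $K'$ \textit{covers $K$ in rank $r$} if the following conditions hold:
\begin{enumerate}
\item[a)] $t(K)\leq r$;
\item[b)] for each signature $s$ of $K$, some definite lattice over $K'$ of rank at most $r$ represents every element of $\cO_K$ of signature $s$.
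\end{enumerate}
We denote by $m^*(K)$ the infimum of the integers $r$ for which b) holds with $K'=K$.
\end{Def}

\begin{Lem}\label{lem:cover}
\begin{enumerate}
\item[a)] If $m^*(K)\leq r$, then $K$ covers itself in rank $r$. If $t(K)=1$, then $m^*(K)=m(K)$.
\item[b)] If $[K':K]$ is even, $t(K)=t(K')$ and $m(K')\leq r$, then $K'$ covers $K$ in rank $r$.
\end{enumerate}
\end{Lem}

\begin{proof}
a) We have $t(K)\leq m(K)\leq m^*(K)$. If $t(K)=1$, we obtain a lattice for the signature $s$ by scaling a universal lattice by a unit of signature $s$.

b) We have $t(K)=t(K')\leq r$. Given $s$, Lemma \ref{lem:sign}~c) provides a unit $u$ of $K'$ such that $\alpha/u$ is totally positive for one, and hence for every, $\alpha\in K^\times$ of signature $s$. Scale a universal lattice over $K'$ by $u$.
\end{proof}

\section{The first descent: arbitrary primes}

\subsection{Small prime ideals}
We use the following theorem.

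\begin{Thm}[\cite{CT}, Theorem 1.1; \cite{Liu}, Theorem 17.1]\label{thm:zero}
There is an absolute constant $\eta>0$ such that, for every number field $E$, the Dedekind zeta function $\zeta_E(s)$ has no zero with $\mathrm{Re}\,s>1-\eta$.
\end{Thm}

Cureton and Thorner obtain $\eta=1/32$; see also the account in \cite[Section 3.1]{CGHN}. The value of $\eta$ affects only the absolute constants $A$ and $c$ below. Let $\pi_E(Z)$ be the number of prime ideals of $\cO_E$ of norm at most $Z$.

\begin{Lem}\label{lem:primes}
There is an absolute constant $A\geq10$ such that
\[
\pi_E(Z)\geq\sqrt Z\quad\text{for all } Z\geq(\log\Delta_E)^A
\]
and for every totally real field $E$ of degree at least $6$.
\end{Lem}

This is a standard consequence of Theorem \ref{thm:zero}. We give the details in the Appendix.

\subsection{Minimal elements}
Let $K\subset E$ be totally real. For a squarefree ideal $\fm$ of $\cO_E$, the unit ideal included, put
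\[
\mu_K(\fm)=\min\{\|\alpha\| : \alpha\in\fm\cap\cO_K,\ \alpha\neq0\}.
\]
Thus $\mu_K(\fm)\geq1$.

We need a way to break ties. Enumerate the prime ideals of $K$. For nonzero ideals $\fa\neq\fb$ of $\cO_K$, write $\fa\prec\fb$ if $\N\fa<\N\fb$, or if $\N\fa=\N\fb$ and $\fa$ has the smaller exponent at the first prime where the exponents differ. This is a total order which is compatible with multiplication. Only finitely many ideals have a given norm, so every nonempty set of nonzero ideals has a least member.

\begin{Def}
A nonzero $\alpha\in\fm\cap\cO_K$ is \textit{$\fm$-minimal} if $(\alpha)$ is the least of the ideals generated by a nonzero element of $\fm\cap\cO_K$.
\end{Def}

If $\alpha$ is $\fm$-minimal, then $\|\alpha\|=\mu_K(\fm)$, and every unit multiple of $\alpha$ is $\fm$-minimal.

\begin{Lem}\label{lem:square}
Let $\fm$ and $\fm'$ be squarefree ideals of $\cO_E$. If $\alpha$ is $\fm$-minimal, $\alpha'$ is $\fm'$-minimal and $(\alpha)\neq(\alpha')$, then $\alpha\alpha'$ is not a square in $K$.
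\end{Lem}

\begin{proof}
We may assume that $(\alpha')\prec(\alpha)$. Suppose that $\alpha\alpha'=\beta^2$ with $\beta\in K$. Then $\beta\in\cO_K$ and $\beta^2\in\fm$. Since $\fm$ is squarefree, $\beta\in\fm$. But $(\beta)^2\prec(\alpha)^2$, so $(\beta)\prec(\alpha)$. This contradicts the minimality of $\alpha$.
\end{proof}

\subsection{The descent step}

\begin{Prop}\label{prop:step}
Let $K\subset K'\subset E$ be totally real, let $D=[E:\Q]$, and suppose that $K'$ covers $K$ in rank $r$. Let $\fm$ be a squarefree ideal of $\cO_E$, and let $x\geq1$. Let $\cP$ be a finite set of prime ideals of $\cO_E$ not dividing $\fm$, such that $\mu_K(\fm\fq)\leq x$ for all $\fq\in\cP$ and
\[
\#\cP>r^2D^2(\log_2x)(\N\fm)^r.
\]
Then $\mu_{K'}(\fm)\leq x-\frac25$.
\end{Prop}

\begin{proof}
Put $M=(\N\fm)^r$. For each $\fq\in\cP$, choose an $\fm\fq$-minimal element $\alpha_\fq\in\cO_K$. Then $|\N_{E/\Q}(\alpha_\fq)|\leq x^D$. Hence $x>1$, and $\alpha_\fq$ lies in at most $D\log_2x$ prime ideals of $\cO_E$. It follows that the elements $\alpha_\fq$ generate more than $r^2DM$ distinct ideals. We keep one element for each of these ideals, and thin out the resulting set in three steps.

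\begin{enumerate}
\item[(1)] Since $t(K)\leq r$, more than $rDM$ of the elements have the same class in $C(K)$. After multiplying them by units of $K$, we may assume that they have the same signature. So they are represented by a single definite lattice $L$ over $K'$ of rank at most $r$. Choose $v_\fq\in L$ with $Q(v_\fq)=\alpha_\fq$.

\item[(2)] Put $\fm_0=\fm\cap\cO_{K'}$. The ring $\cO_{K'}/\fm_0$ embeds in $\cO_E/\fm$, so $L/\fm_0L$ has at most $M$ elements. Therefore more than $rD$ of the vectors $v_\fq$ are congruent to each other modulo $\fm_0L$.

\item[(3)] By Lemma \ref{lem:square}, our elements $\alpha_\fq$ are distinct in $K^\times/K^{\times2}$. If $v_\fq$ and $v_{\fq'}$ are proportional, then $\alpha_\fq/\alpha_{\fq'}$ lies in the kernel of
\[
K^\times/K^{\times2}\longrightarrow K'^\times/K'^{\times2}.
\]
By Kummer theory this kernel has order at most $[K':K]\leq D$. So a line contains at most $D$ of the vectors. Hence $r+1$ of the vectors found in (2) are pairwise non-proportional.
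\end{enumerate}

Apply Lemma \ref{lem:gram} to these $r+1$ vectors, and let $v,w,b,g$ be as in that lemma. We have $Q(v)\in\fm_0$ and $w-v\in\fm_0L$. Therefore
\[
b=Q(v)+B(v,w-v)\in\fm_0,\qquad g=Q(v)Q(w)-b^2\in\fm_0.
\]
Both elements are nonzero. With $\mu=\mu_{K'}(\fm)$, we obtain
\[
\mu^2+\mu\leq\|b\|^2+\|g\|\leq x^2.
\]
Finally, $(\mu+\frac25)^2\leq\mu^2+\mu$ because $\mu\geq1$.
\end{proof}

\subsection{Iteration}

\begin{Thm}\label{thm:chain}
There is an absolute constant $c>0$ with the following property. Let $F_0\subset F_1\subset\cdots\subset F_n$ be totally real fields, not necessarily distinct, such that
\[
d=[F_0:\Q]\geq6\quad\text{and}\quad n\geq\Big\lfloor\tfrac52\sqrt{\rd(F_0)}\Big\rfloor.
\]
If $F_j$ covers $F_{j-1}$ in rank $r$ for $1\leq j\leq n$, then
\[
(3r)^n\geq\frac{c\,d}{\log\log\Delta_{F_n}}.
\]
\end{Thm}

\begin{proof}
We take $c=(\log2)/A$. Put $E=F_n$, $D=[E:\Q]$ and $\cL=\log\Delta_E$, so that $6\leq d\leq D\leq\cL$. The assertion is trivial if $r>d$, so we assume that $r\leq d$. Define
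\[
x_j=\sqrt{\rd(F_0)}-\tfrac25j,\qquad Y_n=1,\qquad Y_{j-1}=\cL^AY_j^{3r}.
\]
Then $\log Y_0\leq A(3r)^n\log\cL$. Suppose that the assertion is false. Then $Y_0\leq2^d$. We claim that, for $0\leq j\leq n$,
\begin{equation}\label{eq:claim}
\mu_{F_j}(\fm)\leq x_j\quad\text{for every squarefree $\fm\subset\cO_E$ with $\N\fm\leq Y_j$.}
\end{equation}

For $j=0$, the ideal $\fm\cap\cO_{F_0}$ has norm at most $\N\fm\leq2^d$. So \eqref{eq:claim} follows from \eqref{eq:mink}.

Assume \eqref{eq:claim} for $j-1$. The case of the unit ideal shows that $x_{j-1}\geq1$. Let $\fm$ be squarefree with $\N\fm\leq Y_j$. Let $\cP$ be the set of prime ideals of $\cO_E$ of norm at most $\cL^AY_j^{2r}$ which do not divide $\fm$. For $\fq\in\cP$ we have $\N(\fm\fq)\leq Y_{j-1}$, and hence $\mu_{F_{j-1}}(\fm\fq)\leq x_{j-1}$. By Lemma \ref{lem:primes},
\[
\#\cP\geq\cL^5Y_j^r-\log_2Y_j>\cL^4Y_j^r.
\]
On the other hand $r^2D\leq\cL^3$. Since $x_{j-1}\leq\sqrt{\rd(E)}$, we also have
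\[
D\log_2x_{j-1}\leq\tfrac12\log_2\Delta_E\leq\cL.
\]
So Proposition \ref{prop:step} applies, and it gives $\mu_{F_j}(\fm)\leq x_j$. This proves the claim.

For $j=n$ and $\fm=\cO_E$, the claim gives $1\leq x_n$. But $x_n\leq\frac25$ by the hypothesis on $n$, a contradiction.
\end{proof}

\section{The second descent: completely split primes}

The bound of Theorem \ref{thm:chain} deteriorates when $F_n$ is very large compared with $F_0$. If a prime splits completely, this dependence can be removed by prescribing exact valuations. Nothing in this section uses Theorem \ref{thm:zero}.

\subsection{Valuation patterns}
Let $F_0\subset\cdots\subset F_n$ be totally real, and let $d=[F_0:\Q]$. Let $\fp_1,\dots,\fp_N$ be distinct prime ideals of $F_0$, all of the same norm $q$, which split completely in $F_n$. Extend the normalized valuation of $\fp_i$ to a valuation $\nu_i$ of $F_n$. On each $F_j$, the valuation $\nu_i$ has value group $\Z$ and a residue field with $q$ elements.

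\begin{Def}
Let $0\leq k\leq N$ and $x\geq0$. We say that $F_j$ has \textit{property $P(k,x)$} if, for every $(e_1,\dots,e_k)\in\{0,1\}^k$, there is a nonzero $\alpha\in\cO_{F_j}$ with
\[
\|\alpha\|\leq x\quad\text{and}\quad\nu_i(\alpha)=e_i\ \text{ for }1\leq i\leq k.
\]
\end{Def}

Notice that $P(k,x)$ implies $x\geq1$, even when $k=0$. The next lemma uses the estimate by which E. Bayer Fluckiger \cite{BF} bounds Euclidean minima.

\begin{Lem}\label{lem:start}
If $N\geq1$ and $q^{2N}\leq2^d$, then $F_0$ has property $P(N,\rd(F_0))$.
\end{Lem}

\begin{proof}
Put $\fa=(\fp_1\cdots\fp_N)^2$, and regard $\fa$ as a Euclidean lattice in $F_0\otimes\R=\R^d$. Its dual is $\fa^{-1}\mathfrak{d}^{-1}$, where $\mathfrak{d}$ is the different. By the inequality of arithmetic and geometric means, every nonzero vector of the dual has length at least
\[
\sqrt d\,(\Delta_{F_0}\N\fa)^{-1/d}\geq\frac{\sqrt d}{2\,\rd(F_0)}.
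\]
By W. Banaszczyk's transference theorem \cite[Theorem 2.2]{Ba}, the covering radius of a lattice in $\R^d$ times the minimal length of its dual is at most $d/2$. Hence every class in $\cO_{F_0}/\fa$ contains an element $\alpha$ of length at most $\sqrt d\,\rd(F_0)$. Such an element satisfies $\|\alpha\|\leq\rd(F_0)$. By the Chinese remainder theorem, we can choose the class so that $\nu_i(\alpha)=e_i$ for all $i$.
\end{proof}

\subsection{The descent step}

\begin{Prop}\label{prop:step2}
Suppose that $F_j$ covers $F_{j-1}$ in rank $r$, and that $F_{j-1}$ has property $P(k,x)$. If $0\leq k'<k$ and
\[
2^{k-k'}>r^2q^{2rk'},
\]
then $F_j$ has property $P(k',\sqrt{x^2-1})$.
\end{Prop}

\begin{proof}
Fix $(e_1,\dots,e_{k'})$. For each of its $2^{k-k'}$ extensions to $\{0,1\}^k$, choose $\alpha\in\cO_{F_{j-1}}$ with these valuations and with $\|\alpha\|\leq x$. Since $t(F_{j-1})\leq r$, after multiplication by units more than $rq^{2rk'}$ of these elements have the same signature. Represent them by vectors of one definite lattice $L$ over $F_j$ of rank at most $r$. The quotient of any two of the elements has odd valuation at some $\nu_i$, so it is not a square in $F_j$. Hence the vectors are pairwise non-proportional.

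Put $\fm=\{\beta\in\cO_{F_j}:\nu_i(\beta)\geq2\text{ for }1\leq i\leq k'\}$. Then $L/\fm L$ has at most $q^{2rk'}$ elements, so $r+1$ of the vectors are congruent modulo $\fm L$. Lemma \ref{lem:gram} provides two of them, $v$ and $w$, such that $b=B(v,w)$ is nonzero and $\|b\|^2+1\leq x^2$. Since $b\equiv Q(v)\bmod\fm$, we have $\nu_i(b)=e_i$ for $1\leq i\leq k'$.
\end{proof}

\section{Comparison of layers and final bounds}

We first apply Theorem \ref{thm:chain} to a constant chain.

\begin{Thm}\label{thm:field}
Let $K$ be a totally real field of degree $d\geq6$ and root discriminant $\delta$. Then
\[
m^*(K)\geq\frac13\Big(\frac{c\,d}{\log\log\Delta_K}\Big)^{2/(5\sqrt\delta)}.
\]
If $h_K^+=h_K$, the same bound holds for $m(K)$. In particular, for any $r$ and $C$, only finitely many totally real fields satisfy $h_K^+=h_K$, $\rd(K)\leq C$ and $m(K)\leq r$.
\end{Thm}

\begin{proof}
We may assume that $m^*(K)$ is finite and that the quantity in parentheses is at least $1$. By Lemma \ref{lem:cover}~a), Theorem \ref{thm:chain} applies with $F_0=\cdots=F_n=K$, with $n=\lfloor\frac52\sqrt\delta\rfloor$, and with rank $m^*(K)$. This gives the inequality. The same lemma gives the second assertion.

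For the last assertion, note that $\log\log\Delta_K\leq\log(d\log C)$. So the inequality bounds $d$, and hence $\Delta_K$, in terms of $r$ and $C$. We conclude by Hermite's theorem.
\end{proof}

In a tower no hypothesis on units is needed. Indeed, $t$ can only increase along the tower. If it increases often, then the rank is large by Lemma \ref{lem:sign}~a). Where it is constant, a higher layer covers a lower one.

\begin{Thm}\label{thm:tower}
Let $K_0\subset K_1\subset\cdots$ be an infinite tower of totally real fields with $[K_{j+1}:K_j]=2$ and $\rd(K_j)\leq\delta$ for all $j$. Put $d_j=[K_j:\Q]$ and $n=\lfloor\frac52\sqrt\delta\rfloor$.
\begin{enumerate}
\item[(1)] For every $\varepsilon>0$, the set of $j$ with $m(K_j)\leq d_j^{\,\varepsilon}$ has upper density at most $(n+1)\varepsilon\leq3\varepsilon\sqrt\delta$.
\item[(2)] For every $r$, the number of $j\leq J$ with $m(K_j)\leq r$ is $O(\log^*J)$ as $J\to\infty$. The implied constant depends on $r$ and on the tower.
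\end{enumerate}
\end{Thm}

\begin{proof}
The inequality $n+1\leq3\sqrt\delta$ holds because $\delta\geq4$. In either part, let $\cB$ be the set of indices in question. We discard the indices $j<3$, so that $d_j\geq8$.

List the elements of $\cB\cap[0,J]$ in increasing order, and cut the list into consecutive blocks of length $n+1$. At most $n$ indices are left over. Call a block \textit{steady} if $t(K_j)$ is constant on it. By Lemma \ref{lem:sign}~b), $t(K_j)$ is nondecreasing, and it at least doubles across every block which is not steady. By Lemma \ref{lem:sign}~a), the number of such blocks is therefore at most
\begin{equation}\label{eq:unsteady}
\max\{\log_2m(K_j): j\in\cB,\ j\leq J\}.
\end{equation}

Now consider a steady block with first index $i$ and last index $k$. Let $\rho$ be the maximum of $m(K_j)$ on it. By Lemma \ref{lem:cover}~b), each field of the block after the first covers its predecessor in rank $\rho$. Theorem \ref{thm:chain} gives
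\begin{equation}\label{eq:steady}
(3\rho)^n\geq\frac{c\,d_i}{\log(d_k\log\delta)}.
\end{equation}

For (1), we may assume that $n\varepsilon<1$. Fix $\theta$ with $n\varepsilon<\theta<1$. We have $\rho\leq d_k^{\,\varepsilon}$ and $d_j=2^jd_0$. Taking logarithms in \eqref{eq:steady}, we get $i\leq n\varepsilon k+O(\log k)$. So $i\leq\theta k$ once $k$ exceeds a constant independent of $J$. From then on, the last indices of successive steady blocks grow by a factor of at least $1/\theta$. Hence there are $O(\log J)$ steady blocks. By \eqref{eq:unsteady}, there are at most $\varepsilon J+O(1)$ other blocks. Thus
\[
\#(\cB\cap[0,J])\leq(n+1)\varepsilon J+O(\log J).
\]

For (2), we have $\rho\leq r$. So \eqref{eq:steady} gives $k\geq2^{i/2}$ once $i$ exceeds a constant independent of $J$. Hence there are $O(\log^*J)$ steady blocks. By \eqref{eq:unsteady}, there are at most $\log_2r$ other blocks.
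\end{proof}

\begin{Thm}\label{thm:split}
Let $K_0\subset K_1\subset\cdots$ be an infinite tower of totally real fields with bounded root discriminant, in which every degree $[K_{j+1}:K_j]$ is even. Suppose that some prime ideal $\fp$ of $K_0$ splits completely in every $K_j$. Then $m(K_j)\to\infty$.
\end{Thm}

\begin{proof}
Suppose that $m(K_j)\leq r$ for infinitely many $j$. By Lemma \ref{lem:sign}, the sequence $t(K_j)$ is nondecreasing and bounded. So it is constant from some index $j_*$ on.

Let $\delta$ bound the root discriminants, and put $q=\N\fp$ and $n=\lfloor\delta^2\rfloor$. Put $k_n=0$, and choose integers $k_{n-1},\dots,k_0$ in turn so that
\[
2^{k_{j-1}-k_j}>r^2q^{2rk_j}\qquad(1\leq j\leq n).
\]
These integers depend only on $r$, $q$ and $\delta$.

Let $F_0$ be a layer of index at least $j_*$, so high that $[F_0:K_0]\geq k_0$ and $q^{2k_0}\leq2^{[F_0:\Q]}$. Let $F_1\subsetneq\cdots\subsetneq F_n$ be strictly higher layers with $m(F_j)\leq r$. By Lemma \ref{lem:cover}~b), $F_j$ covers $F_{j-1}$ in rank $r$.

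Choose $N=k_0$ primes of $F_0$ above $\fp$. We are now in the setting of Section 4. By Lemma \ref{lem:start}, $F_0$ has property $P(k_0,\delta)$. By Proposition \ref{prop:step2} and induction, $F_j$ has property $P(k_j,\sqrt{\delta^2-j})$ for all $j\leq n$. This is impossible for $j=n$, since $\delta^2-n<1$.
\end{proof}

\begin{Rmk}\label{rmk:limits}
\begin{enumerate}
\item[a)] For a single field $K$ with $t(K)>1$, we cannot control the class of $B(v,w)$ in $C(K)$. This is why Theorem \ref{thm:field} then bounds only $m^*(K)$. For the same reason, we do not treat towers with steps of odd degree in which $t$ is eventually a constant greater than $1$.
\item[b)] Each step lowers $x$ only by a constant. So Theorem \ref{thm:field} forces the rank to tend to infinity only when $\rd(K)=o((\log d)^2)$.
\item[c)] For a non-classical lattice only $2B(v,w)$ is integral, and the factor $2$ can outweigh the gain in Lemma \ref{lem:gram}.
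\end{enumerate}
\end{Rmk}

\section{The rank bounds for two explicit towers}

In this section, unramified extensions are also unramified at the infinite places. An infinite Galois pro-$2$ extension of a number field is the union of a tower of quadratic extensions. If the base field is totally real and the extension is unramified, then all layers are totally real and have the same root discriminant. So Theorem \ref{thm:tower} applies to every infinite totally real $2$-class field tower.

\begin{Exa}
J. Martinet \cite{Ma} found a totally real field $K_0$ of root discriminant $1058.56\ldots$ whose maximal unramified $2$-extension is infinite. Take any infinite tower $K_0\subset K_1\subset\cdots$ of quadratic extensions inside it. With $\delta=1059$ we have $n=81$. Theorem \ref{thm:tower}~(1) shows that
\[
m(K_j)>[K_j:\Q]^{1/100}
\]
for a set of indices $j$ of lower density at least $0.18$.
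\end{Exa}

\begin{Exa}
Let
\[
K_0=\Q\big(\sqrt{5\cdot13\cdot17\cdot29\cdot37\cdot41\cdot53\cdot61}\big).
\]
Let $p$ be a rational prime which is inert in $K_0$, and put $S=\{p\cO_{K_0}\}$. Since $p\cO_{K_0}$ is principal, the $S$-class group is the class group. It has $2$-rank $a=7$ by genus theory. The group of $S$-units modulo squares has $2$-rank $e=3$. By the Golod--Shafarevich criterion in the form given by R. Schoof \cite{Sc}, the maximal unramified $2$-extension in which $S$ splits completely is infinite whenever $a\geq2+2\sqrt{e+1}$. This holds here. By Theorem \ref{thm:split}, $m(K_j)\to\infty$ along every strictly increasing tower of finite extensions $K_j$ of $K_0$ inside this extension.
\end{Exa}

\section{Appendix: The proof of Lemma \ref{lem:primes}}

\begin{proof}
Put $D=[E:\Q]$ and $\cL=\log\Delta_E$, so that $6\leq D\leq\cL$. We may assume that $\eta\leq\frac12$, and we put $\sigma_0=1-\eta/2\geq\frac34$. All implied constants below are absolute.

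We use two estimates of J. C. Lagarias and A. M. Odlyzko \cite[Lemmas 5.4 and 5.6]{LO}. First, the number of nontrivial zeros $\rho$ of $\zeta_E$ with $|\mathrm{Im}\,\rho-\tau|\leq1$ is $O(\cL+D\log(|\tau|+2))$. Second, for $s=\sigma+i\tau$ with $\frac12\leq\sigma\leq2$,
\[
\frac{\zeta_E'}{\zeta_E}(s)+\frac1{s-1}
=\sum_{|\mathrm{Im}\,\rho-\tau|\leq1}\frac1{s-\rho}+O\big(\cL+D\log(|\tau|+2)\big).
\]
If $\sigma\geq\sigma_0$, then $|s-\rho|\geq\eta/2$ by Theorem \ref{thm:zero}. So the left side is $O(\cL\log(|\tau|+2))$ for $\sigma_0\leq\sigma\leq2$.

Let $\Lambda_E$ be the von Mangoldt function of $E$. For $Z\geq2$ we have
\[
\sum_{\N\fa\leq Z}\Lambda_E(\fa)\Big(1-\frac{\N\fa}Z\Big)
=\frac{1}{2\pi i}\int_{\mathrm{Re}\,s=2}-\frac{\zeta_E'}{\zeta_E}(s)\,\frac{Z^s}{s(s+1)}\,ds.
\]
Move the line of integration to $\mathrm{Re}\,s=\sigma_0$. The only pole crossed is at $s=1$, so the sum equals $Z/2+O(\cL Z^{\sigma_0})$.

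There are at most $D\sqrt Z$ prime ideals of norm at most $\sqrt Z$. Hence the proper powers of prime ideals contribute at most $D\sqrt Z\log Z=O(\cL Z^{\sigma_0})$ to the sum. It follows that
\[
\pi_E(Z)\log Z\geq\frac Z2-O\big(\cL Z^{1-\eta/2}\big).
\]
If $A$ is a sufficiently large absolute constant and $Z\geq\cL^A\geq6^A$, then the right side is at least $Z/4$, and $Z/4\geq\sqrt Z\log Z$. This proves the lemma.
\end{proof}

\end{document}
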